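\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,dsfont}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\af}{\mathbb A_f}
\newcommand{\rr}{\hat{\mathbb Z}}
\newcommand{\hh}{\mathcal H}
\newcommand{\one}{\mathds 1}
\newcommand{\Mat}{\operatorname{Mat}_2}
\newcommand{\GL}{\operatorname{GL}_2}
\newcommand{\GLp}{\operatorname{GL}_2^+}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bs}{\backslash}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[The finite part of the Connes-Marcolli system]
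{Partial isometries and the phase transition of the finite part of the
Connes-Marcolli system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and self-contained proof of the theorem of Laca, Larsen
and Neshveyev that classifies the regular KMS-states on the Hecke
C$^*$-algebra of the affine group of rational $2\times2$ matrices.
Suitably cut down, the Hecke operators become partial isometries, and
one application of the KMS-condition to them yields a formula from which
all parts of the theorem follow. We also show that the regularity
hypothesis cannot be removed: contrary to a conjecture of the same
authors, nonregular KMS$_\beta$-states exist for every $\beta>0$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\af$ be the ring of finite adeles and $\rr=\prod_p\Z_p$ its maximal
compact subring. Replacing $\Z\subset\Q$ by $\Mat(\Z)\subset\Mat(\Q)$ in
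the construction of Bost and Connes~\cite{BC} leads to the Hecke pair
$$
(P,P_0)=\left(\begin{pmatrix}1&\Mat(\Q)\\0&\GLp(\Q)\end{pmatrix},
\begin{pmatrix}1&\Mat(\Z)\\0&\SL(\Z)\end{pmatrix}\right),
$$
whose reduced C$^*$-algebra $A=C^*_r(P,P_0)$ carries a dynamics defined
by the determinant. Laca, Larsen and Neshveyev~\cite{LLNf} studied this
system as the finite part of the $\GL$-system of Connes and
Marcolli~\cite{CM}. A state on $A$ determines a measure on $\Mat(\rr)$,
and it is called regular at every prime if almost every matrix is
nonsingular at all primes. The main result of~\cite{LLNf}, Theorem~4.6,
says that the regular KMS$_\beta$-states form a closed face of the simplex
of all KMS$_\beta$-states. This face is empty for $\beta\le1$, is a single
point for $1<\beta\le2$, and has its extreme points indexed by $\rr^*$ for
$\beta>2$.

The proof in~\cite{LLNf} has several stages. The algebra is realized,
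through the Schlichting completion, as a corner of a crossed product by an
adelic group. States are reduced to measures by extending them to
KMS-weights on crossed products attached to finite sets of primes. The
face property and the case $\beta\le1$ come from an analysis of the
representations of local fixed point algebras. Finally, uniqueness for
$1<\beta\le2$ is deduced from an ergodicity result proved in~\cite{LLNcm}.

The purpose of this note is to replace these stages by one computation in
the Hecke algebra. The difficulty in dimension two is that an integer
matrix $s$ does not define an isometry in $A$, as a positive integer does
in the Bost-Connes algebra. However, for a finite set $F$ of primes the
nonsingular matrices split into compact open pieces indexed by cosets
$\SL(\Z)s$, and a Hecke operator cut down by the piece of $1$ on the right
and the piece of $s$ on the left is a partial isometry. The KMS-condition
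for these partial isometries gives formula~\eqref{eformula} below, which
reconstructs a regular state. Evaluating it at the unit settles
$\beta\le1$, evaluating it at Dirichlet characters of the determinant
settles $1<\beta\le2$, and letting $F$ grow settles $\beta>2$. No
completions, weights or ergodic theory are involved, and no result of
\cite{LLNf} or~\cite{LLNcm} is assumed.

The strategy has one dimensional precedents. Reconstruction of KMS-states
from a corner goes back to Laca~\cite{L}. Laca and Raeburn
\cite[Lemma~10.1 and Appendix]{LR} developed it for finite sets of primes
and used it to simplify the uniqueness proof for the Bost-Connes system;
theirs is the method closest to ours. For measures satisfying a scaling
condition, a counterpart of~\eqref{eformula} is
\cite[Lemmas~2.7 and~2.9]{LLNcm}. The quotient of Euler products that we
estimate appears in Neshveyev's note~\cite{N}, and the monotonicity
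argument for its vanishing is taken from the proof
of~\cite[Theorem~2.1]{LLNnf}. What we add is the partial isometries, which
let this method act directly on states of $A$.

The paper is organized as follows. In Section~\ref{salg} we derive the
description of $A$ by functions used in~\cite{LLNf} from a Fourier
transform, and construct the partial isometries. In Section~\ref{skms} we
obtain the reconstruction formula and prove the classification,
Theorem~\ref{tmain}. Section~\ref{snon} is not needed for that proof.
There we disprove the conjecture of~\cite[Remark~4.7(ii)]{LLNf} that
regularity is automatic for $\beta\ne0,1$.

\bigskip

\section{The Hecke algebra and its partial isometries}\label{salg}

Throughout we write
$$
G=\GLp(\Q),\quad \Gamma=\SL(\Z),\quad M=\Mat(\af),\quad X=\Mat(\rr),\quad
W=\GL(\rr),
$$
and $S=G\cap X$ for the integer matrices of positive determinant. We use
three classical facts, see e.g.~\cite[Lemma~1.38 and Chapter~3]{Sh}.
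\begin{itemize}
\item[(a)] Every coset $\Gamma g\subset G$ contains a matrix
$\sm ab0d$ with $a,d>0$; here $a$ and $d$ are unique and $b$ is unique
modulo $d\Z$.
\item[(b)] Every double coset $\Gamma g\Gamma$ contains a diagonal matrix.
It is therefore stable under transposition, and contains the same finite
number of left and right cosets.
\item[(c)] The maps $\Gamma\to\SL(\Z/N\Z)$ are onto, so $\Gamma$ is dense
in $\SL(\rr)$.
\end{itemize}

\subsection{The Fourier transform}
Write $(g,n)$ for $\sm1n0g\in P$, so that $(g,n)(h,k)=(gh,nh+k)$. Every
conjugate of $P_0$ contains a congruence subgroup of $P_0$, so $(P,P_0)$
is a Hecke pair. Its Hecke algebra $\hh(P,P_0)$ consists of the finitely
supported functions on $P_0\bs P/P_0$, with
$$
(a*\xi)(x)=\sum_{y\in P_0\bs P}a(xy^{-1})\xi(y),\qquad
a^*(x)=\overline{a(x^{-1})}.
$$
The first formula also defines a $*$-representation $\lambda$ by bounded
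operators on $\ell^2(P_0\bs P)$, see~\cite[Proposition~3]{BC}, and $A$ is
the closure of its image. The dynamics is
$\sigma_t(a)(g,n)=\det(g)^{it}a(g,n)$; it is implemented in $\lambda$ by
multiplication by $\det(g)^{it}$.

Fix a character $\psi$ of $\af$ with kernel $\rr$. The pairing
$\langle n,m\rangle=\psi(\Tr(nm))$ identifies $M$ with its dual, and the
Haar measure giving $X$ mass one is self-dual. For $g\in G$ the subgroup
$Xg$ has measure $\det(g)^{-2}$ and annihilator $g^{-1}X$. If $\xi$ is a
finitely supported function on $P_0\bs P$, then $\xi(g,\cdot)$ is a
finitely supported function on $\Mat(\Q)/\Mat(\Z)g=M/Xg$, and we put
$$
\hat\xi(g,m)=\det(g)\int_M\xi(g,n)\langle n,m\rangle\,dn .
$$
Let $\Omega=\{(\Gamma g,m)\in(\Gamma\bs G)\times M\mid gm\in X\}$, with
the product of counting and Haar measures. Let $\hh$ be the space of
functions $f$ on $G\times M$ that are locally constant in $m$, vanish for
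$g$ outside finitely many double cosets of $\Gamma$, vanish unless
$m,gm\in X$, and satisfy $f(\gamma g\gamma',m)=f(g,\gamma'm)$ for
$\gamma,\gamma'\in\Gamma$.

\begin{lemma}\label{lfourier}
The map $\xi\mapsto\hat\xi$ extends to a unitary
$\ell^2(P_0\bs P)\to L^2(\Omega)$ and carries $\hh(P,P_0)$ onto $\hh$. The
product, the representation $\lambda$ and the involution become
\begin{equation}\label{eprod}
(f\xi)(g,m)=\sum_{h\in\Gamma\bs G}f(gh^{-1},hm)\xi(h,m),\qquad
f^*(g,m)=\overline{f(g^{-1},gm)}.
\end{equation}
\end{lemma}

\begin{proof}
By Fourier inversion, $\xi\mapsto\hat\xi$ is a bijection onto the locally
constant compactly supported functions on $\Omega$, and by Plancherel's
formula $\int|\hat\xi(g,m)|^2dm=\sum_{n\in M/Xg}|\xi(g,n)|^2$. Right
invariance of $\xi$ under $\Mat(\Z)$ means that $\hat\xi(g,m)=0$ for
$m\notin X$, and right invariance under $\Gamma$ means that
$\hat\xi(g\gamma,m)=\hat\xi(g,\gamma m)$. This proves the first statement.
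Next,
\begin{gather*}
(a*\xi)(g,n)=\sum_{h\in\Gamma\bs G}\det(h)^2\int_M
a(gh^{-1},(n-k)h^{-1})\,\xi(h,k)\,dk,\\
a^*(g,n)=\overline{a(g^{-1},-ng^{-1})}.
\end{gather*}
Taking Fourier transforms, with the substitutions $n=n'h+k$ and $n=-n'g$
respectively, we get~\eqref{eprod}.
\end{proof}

From now on we regard $\hh$ as a dense $*$-subalgebra of $A$, on which
$\sigma_t(f)(g,m)=\det(g)^{it}f(g,m)$. This is the identification made in
\cite[Section~3.1]{LLNf}.

The elements of $\hh$ supported on $\Gamma\times M$ will be called
\emph{diagonal}. They have the form $\one_\Gamma(g)d(m)$ with $d$ a locally
constant $\Gamma$-invariant function on $X$, and we denote them simply by
$d$. Since $\lambda(d)$ is multiplication by $d(gm)$, by~(c) their closure
in $A$ is $C(\SL(\rr)\bs X)$. Hence a state $\varphi$ on $A$ defines an
$\SL(\rr)$-invariant probability measure $\mu_\varphi$ on $X$.

For $m\in X$ let $\Omega_m=\{\Gamma g\mid gm\in X\}$, and for $f\in\hh$
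and $\Gamma h\in\Omega_m$ put
\begin{equation}\label{erep}
\pi_m(f)\delta_{\Gamma h}=\sum_{g\in\Gamma\bs G}f(gh^{-1},hm)\delta_{\Gamma g}.
\end{equation}

\begin{lemma}\label{lrep}
Formula \eqref{erep} defines a representation $\pi_m$ of $A$ on
$\ell^2(\Omega_m)$.
\end{lemma}

\begin{proof}
By \eqref{eprod} it defines a $*$-representation of $\hh$ on the finitely
supported vectors. For two such vectors $\eta,\eta'$ and a sufficiently
small compact open neighbourhood $U$ of $m$, the functions
$\eta\otimes\one_U$ and $\eta'\otimes\one_U$ lie in $L^2(\Omega)$, and
local constancy gives
$(\lambda(f)(\eta\otimes\one_U)\,|\,\eta'\otimes\one_U)
=\operatorname{vol}(U)\,(\pi_m(f)\eta\,|\,\eta')$. Hence
$\|\pi_m(f)\|\le\|f\|$.
\end{proof}

\subsection{Partial isometries at a finite set of primes}
Let $F$ be a nonempty finite set of primes and $\N_F$ the set of positive
integers with all prime factors in $F$. Put $\Z_F=\prod_{p\in F}\Z_p$ and
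$W_F=\GL(\Z_F)$, write $m_F=(m_p)_{p\in F}$, and define
\begin{gather*}
G_F=\{g\in G\mid g\in\GL(\Z_q)\text{ for all primes }q\notin F\},\qquad
S_F=S\cap G_F,\\
Y_F=\{m\in X\mid m_F\in W_F\},\qquad
X_F=\{m\in X\mid\det m_p\ne0\text{ for all }p\in F\}.
\end{gather*}
For $F=\{p\}$ we use the subscript $p$. Note that
$S_F=\{s\in S\mid\det s\in\N_F\}$ and $G_F\cap W_F=\Gamma$. The functions
in $\hh$ supported on $G_F\times M$ form a $*$-subalgebra $\hh_F$, and
every element of $\hh$ lies in $\hh_F$ for all large enough $F$.

For a Dirichlet character $\chi$ and $\beta>1$, fact (a) gives
\begin{equation}\label{eeuler}
\sum_{s\in\Gamma\bs S_F}\frac{\chi(\det s)}{\det(s)^{\beta}}
=\sum_{a,d\in\N_F}\frac{d\,\chi(ad)}{(ad)^{\beta}}
=\prod_{p\in F}\frac1{(1-\chi(p)p^{-\beta})(1-\chi(p)p^{1-\beta})}.
\end{equation}
We denote this sum for $\chi\equiv1$ by $Z_F(\beta)$; it diverges for
$\beta\le1$. Similarly, for $\beta>2$ we have
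$Z(\beta):=\sum_{s\in\Gamma\bs S}\det(s)^{-\beta}=\zeta(\beta)\zeta(\beta-1)$.

\begin{lemma}\label{lcosets}
We have $X_F=\bigsqcup_{s\in S_F/\Gamma}sY_F
=\bigsqcup_{s\in\Gamma\bs S_F}Y_Fs$.
\end{lemma}

\begin{proof}
Elements of $S_F$ are invertible over $\Z_q$ for $q\notin F$, so only the
coordinates in $F$ matter. If $m\in X_F$, then $m_F\Z_F^2$ contains
$N\Z_F^2$ for some $N\in\N_F$. As $\Z_F^2/N\Z_F^2=\Z^2/N\Z^2$, it is the
closure of a lattice between $N\Z^2$ and $\Z^2$, which has the form $s\Z^2$
with $s\in S_F$. Thus $m_F\in sW_F$, and $s\Gamma$ is unique because
$G_F\cap W_F=\Gamma$. Transposing, we get the second decomposition.
\end{proof}

Consequently $\Gamma\bs S_F$ labels the cosets of $W_F$ of the form $W_Fm_F$,
$m\in X_F$, and right multiplication by $W_F$ permutes these cosets. So for
$m\in Y_F$ and $s\in S_F$ there is a unique coset $\Gamma s_m\subset S_F$
with $s_mm\in Y_Fs$, and $\Gamma s\mapsto\Gamma s_m$ is a permutation of
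$\Gamma\bs S_F$. Comparing $p$-adic valuations shows that
$\det s_m=\det s$.

For $s\in S_F$ let $e_s=\one_{Y_Fs}$, a diagonal projection, and let $u_s$
be the characteristic function of the set
$$
\{(g,m)\mid g\in S_F,\ m\in Y_F,\ gm\in Y_Fs\}.
$$
Since $\det g=\det s$ on this set, we have $u_s\in\hh_F$ and
$\sigma_t(u_s)=\det(s)^{it}u_s$.

\begin{lemma}\label{lpartial}
We have $u_su_s^*=e_s$. For every $f\in\hh_F$ the element $u_s^*fu_s$ is
diagonal; it equals $f(1,s_mm)$ at $m\in Y_F$ and vanishes off $Y_F$.
\end{lemma}

\begin{proof}
If $g\in G_F$ and both $m$ and $gm$ lie in $Y_Ft$, where $t\in S_F$, then
$g\in G_F\cap W_F=\Gamma$. Hence $e_t\hh_Fe_t$ consists of diagonal
elements. As $u_s=e_su_se_1$, this applies to $u_su_s^*$ and $u_s^*fu_s$,
and it remains to evaluate them at $g=1$. By~\eqref{eprod},
\begin{gather*}
(u_su_s^*)(1,m)=\sum_{g\in G/\Gamma}u_s(g,g^{-1}m)^2,\\
(u_s^*fu_s)(1,m)=\sum_{h,k\in\Gamma\bs G}u_s(k,m)f(kh^{-1},hm)u_s(h,m).
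\end{gather*}
The first sum is zero for $m\notin Y_Fs$. For $m\in Y_Fs$ it counts the
cosets $g\Gamma\subset S_F$ with $m\in gY_F$, so it is $1$ by
Lemma~\ref{lcosets}. In the second sum $u_s(\cdot,m)$ is the characteristic
function of $\Gamma s_m$ if $m\in Y_F$, and is zero otherwise.
\end{proof}

\bigskip

\section{Regular KMS-states}\label{skms}

Since $\hh$ is a dense $\sigma$-invariant $*$-algebra of analytic elements,
a $\sigma$-invariant state $\varphi$ is a KMS$_\beta$-state precisely when
\begin{equation}\label{ekms}
\varphi(f_1f_2)=\varphi(f_2\sigma_{i\beta}(f_1))\quad\text{for all }f_1,f_2\in\hh;
\end{equation}
these states form a weak$^*$ compact simplex $K_\beta$, see
\cite[Section~5.3]{BR}. Following~\cite{LLNf}, we call $\varphi$
\emph{regular at every prime}, or just \emph{regular}, if
$\mu_\varphi(X_p)=1$ for all $p$. We write $K'_\beta$ for the set of
regular states in $K_\beta$.

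\subsection{The reconstruction formula}
The next proposition is the only place where we use the KMS-condition for
an unknown state.

\begin{proposition}\label{pformula}
Let $\beta\in\R$, $\varphi\in K_\beta$ and $\mu=\mu_\varphi$. For every
nonempty finite set $F$ of primes,
\begin{equation}\label{emass}
\mu(X_F)=\sum_{s\in\Gamma\bs S_F}\det(s)^{-\beta}\mu(Y_F).
\end{equation}
If $\varphi$ is regular, then
\begin{equation}\label{eformula}
\varphi(f)=\int_{Y_F}\sum_{s\in\Gamma\bs S_F}\det(s)^{-\beta}f(1,sm)\,d\mu(m)
\quad\text{for all }f\in\hh_F.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lpartial} and \eqref{ekms}, for $f\in\hh_F$ and $s\in S_F$,
$$
\varphi(e_sf)=\varphi(u_su_s^*f)=\det(s)^{-\beta}\varphi(u_s^*fu_s)
=\det(s)^{-\beta}\int_{Y_F}f(1,s_mm)\,d\mu(m).
$$
Taking $f=1$ and summing over $\Gamma\bs S_F$, we get \eqref{emass} from
Lemma~\ref{lcosets}.

Suppose $\varphi$ is regular. Then $\mu(X_F)=1$, so $Z_F(\beta)<\infty$,
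and the finite sums $q$ of the mutually orthogonal projections $e_s$
satisfy $\varphi(q)\nearrow1$. Since
$|\varphi(f)-\varphi(qf)|\le\varphi(1-q)^{1/2}\|f\|$, we have
$\varphi(f)=\sum_s\varphi(e_sf)$. This is \eqref{eformula}, because
$f(1,\cdot)$ is bounded and $\Gamma s\mapsto\Gamma s_m$ is a permutation
preserving determinants.
\end{proof}

\begin{corollary}\label{ccrit}
If $\beta\le1$, then $K'_\beta$ is empty. If $\beta>1$, then every
$\varphi\in K_\beta$ satisfies $\varphi(\one_{Y_p})\le Z_p(\beta)^{-1}$,
and $\varphi$ is regular if and only if equality holds for all $p$.
\end{corollary}

\begin{proof}
Apply \eqref{emass} to $F=\{p\}$. For $\beta\le1$ the series $Z_p(\beta)$
diverges, which forces $\mu_\varphi(Y_p)=0$ and so $\mu_\varphi(X_p)=0$.
For $\beta>1$ we get $\mu_\varphi(X_p)=Z_p(\beta)\varphi(\one_{Y_p})$.
\end{proof}

\subsection{Two families of states}
We now construct the states named in the theorem; they are those
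of~\cite[Section~4.2]{LLNf}.

Let $\beta>1$. Multiply the Haar measure of $\GL(\Q_p)$, normalized on
$\GL(\Z_p)$, by $Z_p(\beta)^{-1}|\det m|_p^\beta$, and regard the result as
a measure $\mu_{\beta,p}$ on $\Mat(\Q_p)$. By Lemma~\ref{lcosets} it gives
$\Mat(\Z_p)$ mass one. The product $\mu_{\beta,f}=\prod_p\mu_{\beta,p}$ is
then a left $W$-invariant measure on $M$ with $\mu_{\beta,f}(X)=\mu_{\beta,f}(X_p)=1$
for all $p$, and $\mu_{\beta,f}(gB)=\det(g)^{-\beta}\mu_{\beta,f}(B)$ for
$g\in G$ and Borel $B\subset M$. The corresponding state on $A$ is
$\varphi_\beta=\int_X(\pi_m(\cdot)\delta_\Gamma\,|\,\delta_\Gamma)\,d\mu_{\beta,f}(m)$,
that is,
$$
\varphi_\beta(f)=\int_Xf(1,m)\,d\mu_{\beta,f}(m)\quad\text{for }f\in\hh.
$$

\begin{lemma}\label{lexist}
For $\beta>1$ we have $\varphi_\beta\in K'_\beta$.
\end{lemma}

\begin{proof}
Invariance and regularity are clear. For $f_1,f_2\in\hh$ the function
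$$
c(h)=\int_Mf_1(h^{-1},hm)f_2(h,m)\,d\mu_{\beta,f}(m)
$$
is $\Gamma$-biinvariant and supported on finitely many double cosets, and
$\varphi_\beta(f_1f_2)=\sum_{h\in\Gamma\bs G}c(h)$. The substitution
$m\mapsto h^{-1}m$ and the scaling property give
$\varphi_\beta(f_2\sigma_{i\beta}(f_1))=\sum_{h\in\Gamma\bs G}c(h^{-1})
=\sum_{h\in G/\Gamma}c(h)$. The two sums agree by~(b).
\end{proof}

Now let $\beta>2$ and $w\in W$. Then $\Omega_w=\Gamma\bs S$, the operator
$H\delta_{\Gamma s}=\log(\det s)\delta_{\Gamma s}$ implements $\sigma$ in
$\pi_w$, and $\Tr(e^{-\beta H})=Z(\beta)$. So the Gibbs state
$\varphi_{\beta,w}=Z(\beta)^{-1}\Tr(\pi_w(\cdot)e^{-\beta H})$ belongs to
$K_\beta$. Explicitly,
\begin{equation}\label{egibbs}
\varphi_{\beta,w}(f)=Z(\beta)^{-1}\sum_{s\in\Gamma\bs S}\det(s)^{-\beta}f(1,sw)
\quad\text{for }f\in\hh.
\end{equation}
This is a continuous $\Gamma$-invariant function of $w$, so by~(c) it
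depends only on $\SL(\rr)w$, equivalently on $\det w\in\rr^*$.

We view a Dirichlet character $\chi$ modulo $N$ as a function on $\rr$,
vanishing at the elements not invertible modulo $N$, and denote by
$d_\chi$ the diagonal element $m\mapsto\chi(\det m)$. If $\chi$ is
principal and $F$ is the set of prime divisors of $N>1$, then
$d_\chi=\one_{Y_F}$. By \eqref{egibbs} and \eqref{eeuler},
\begin{equation}\label{echar}
\varphi_{\beta,w}(d_\chi)=\chi(\det w)\,
\frac{L(\beta,\chi)L(\beta-1,\chi)}{\zeta(\beta)\zeta(\beta-1)}.
\end{equation}
For the principal character modulo $p$ this reads
$\varphi_{\beta,w}(\one_{Y_p})=Z_p(\beta)^{-1}$, so $\varphi_{\beta,w}$ is
regular by Corollary~\ref{ccrit}.

\subsection{The classification}
We are ready to prove \cite[Theorem~4.6]{LLNf}.

\begin{theorem}\label{tmain}
For every $\beta\in\R$ the set $K'_\beta$ is closed in $K_\beta$, and every
probability measure on $K_\beta$ whose barycenter lies in $K'_\beta$ is
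concentrated on $K'_\beta$. Moreover:
\begin{itemize}
\item[(i)] if $\beta\le1$, then $K'_\beta=\emptyset$;
\item[(ii)] if $1<\beta\le2$, then $K'_\beta=\{\varphi_\beta\}$;
\item[(iii)] if $\beta>2$, then
$\nu\mapsto\int\varphi_{\beta,w}\,d\nu(w)$ is an affine homeomorphism from
the probability measures on $\SL(\rr)\bs\GL(\rr)$ onto $K'_\beta$. In
particular, $\SL(\rr)w\mapsto\varphi_{\beta,w}$ is a bijection onto the
extreme points of $K'_\beta$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is contained in Corollary~\ref{ccrit}. For $\beta>1$ the same
corollary describes $K'_\beta$ as the set where countably many continuous
affine functions on $K_\beta$ attain given upper bounds, and the first
assertion follows.

\smallskip

(ii) By Lemma~\ref{lexist} it suffices to show that for $f\in\hh$ the value
$\varphi(f)$ is the same for all $\varphi\in K'_\beta$. Choose $N>1$ such
that $f(1,m)$ depends only on $m\in X$ modulo $N$, and $f\in\hh_F$ for the
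set $F$ of prime divisors of $N$. The integrand in \eqref{eformula} is
$\Gamma$-invariant and depends only on $m$ modulo $N$. As $Y_F$ is the
preimage of $\GL(\Z/N\Z)$, by~(c) the integrand is a function on $Y_F$ of
$\det m\in(\Z/N\Z)^*$. Expanding it in characters we get
$$
\varphi(f)=\sum_{\chi\bmod N}c_\chi\,\varphi(d_\chi),
$$
with coefficients $c_\chi$ independent of $\varphi$. For the principal
character, $\varphi(d_\chi)=\mu_\varphi(Y_F)=Z_F(\beta)^{-1}$ by
\eqref{emass}. We claim that $\varphi(d_\chi)=0$ for all other $\chi$.

Let $E$ be any nonempty finite set of primes. Since $d_\chi\in\hh_E$ and
$\mu_\varphi(Y_E)=Z_E(\beta)^{-1}$, formulas \eqref{eformula} and
\eqref{eeuler} give
$$
|\varphi(d_\chi)|\le\prod_{p\in E}r_p(\beta)r_p(\beta-1),\quad\text{where}\quad
r_p(t)=\frac{1-p^{-t}}{|1-\chi(p)p^{-t}|}
=\left|1+\frac{1-\chi(p)}{p^t-1}\right|^{-1}.
$$
As $\operatorname{Re}(1-\chi(p))\ge0$, the function $r_p$ is nondecreasing
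on $(0,\infty)$ and bounded by $1$. Since $\beta-1\le1$, it follows that
$|\varphi(d_\chi)|\le\prod_{p\in E}r_p(t)$ for every $t>1$. Letting $E$
exhaust the primes we obtain
$$
|\varphi(d_\chi)|\le|L(t,\chi)|/\zeta(t)\quad\text{for all }t>1.
$$
The partial sums of a nonprincipal $\chi$ are bounded by $N$, so
$|L(t,\chi)|\le N$ by partial summation. Letting $t\searrow1$ proves the
claim.

\smallskip

(iii) The map is affine and continuous, and it takes values in $K'_\beta$
by Corollary~\ref{ccrit}. It is injective: the Euler products in
\eqref{echar} are nonzero, so the state determines all Fourier coefficients
of $\nu$ on the group $\SL(\rr)\bs W\cong\rr^*$. To see that it is onto,
take $\varphi\in K'_\beta$ and $f\in\hh$, and let $F$ exhaust the primes in
\eqref{eformula}. The sets $Y_F$ decrease to $W$, and the integrands
converge uniformly because $Z(\beta)<\infty$. By \eqref{egibbs} the limit
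is
$$
\varphi(f)=Z(\beta)\int_W\varphi_{\beta,w}(f)\,d\mu_\varphi(w).
$$
Taking $f=1$ shows that $Z(\beta)\mu_\varphi|_W$ is a probability measure,
and its push-forward to $\SL(\rr)\bs W$ is the required $\nu$. By
compactness the map is a homeomorphism.
\end{proof}

\bigskip

\section{Nonregular KMS-states}\label{snon}

It was observed in \cite[Remark~4.7(ii)]{LLNf} that the subalgebra
generated by the classical Hecke operators at $p$ has additional
KMS-states, coming from $\ell^2(\Gamma\bs S_p/\Gamma)$, but it was
conjectured that $A$ itself has only regular ones for $\beta\ne0,1$. We
construct nonregular states on $A$ from the representation at a matrix of
rank one. The vectors $\eta_{a,c}$ below are truncated Whittaker functions,
and the argument that forces $c$ to be an integer is the standard one for
the support of an unramified Whittaker function.

\begin{theorem}\label{tnon}
For every $\beta>0$ there is $\varphi\in K_\beta$ such that $\mu_\varphi$
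is concentrated on the matrices with zero second column. In particular,
$K'_\beta\ne K_\beta$.
\end{theorem}

\begin{proof}
Let $m=\sm1000$, and put $h(a,c,x)=a\sm1x0c$ for $a,c\in\Q^*_+$ and
$x\in\Q$. Then $h(a,c,x)m=am$. By~(a), $\ell^2(\Omega_m)$ has the basis
$\delta_{a,c,x}=\delta_{\Gamma h(a,c,x)}$ with $a$ a positive integer,
$c\in\Q^*_+$ and $x\in\Q/c\Z$. Given $f\in\hh$, choose representatives
$h_j=h(a_j,c_j,x_j)$ of the finitely many cosets $\Gamma g$ with
$f(g,\cdot)\ne0$. Then \eqref{erep} becomes
\begin{equation}\label{erankone}
\pi_m(f)\delta_{a,c,x}=\sum_jf(h_j,am)\,\delta_{a_ja,\,c_jc,\,x+x_jc},
\end{equation}
where the terms with $a_ja\notin\Z$ have zero coefficient. In particular,
$\pi_m(f)$ commutes with the unitaries
$V_y\delta_{a,c,x}=\delta_{a,c,x-y}$, $y\in\Q$.

For $N>1$ with set of prime divisors $F$, let $L_N$ be the closed span of
the mutually orthogonal vectors
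$$
\eta_{a,c}=\sum_{x\in N^{-1}\Z/c\Z}e^{2\pi ix}\delta_{a,c,x},\qquad a,c\in\N_F.
$$
We claim that $\pi_m(f)L_N\subset L_N$ as soon as $N$ is divisible by the
numerators and denominators of all $a_j$ and $c_j$ and by the denominators
of all $x_j$. Indeed, by \eqref{erankone} the vector
$\xi=\pi_m(f)\eta_{a,c}$ is then a finite combination of vectors
$\delta_{a',c',x}$ with $a'\in\N_F$, $c'\in N^{-1}\N_F$ and
$x\in N^{-1}\Z$. Like $\eta_{a,c}$, it satisfies $V_y\xi=e^{2\pi iy}\xi$
for $y\in N^{-1}\Z$. Hence its coefficient at $\delta_{a',c',x}$ is
$e^{2\pi ix}$ times a number depending only on $a'$ and $c'$. As $V_{c'}$
fixes $\delta_{a',c',x}$, this number is zero unless $c'\in\Z$, that is,
$c'\in\N_F$. So $\xi\in L_N$.

Let $Q_N$ be the projection onto $L_N$, and define $H_N$ on $L_N$ by
$H_N\eta_{a,c}=\log(a^2c)\eta_{a,c}$. Since $\det h(a,c,x)=a^2c$, the
unitaries $e^{itH_N}$ implement $\sigma$ on the compressions
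$Q_N\pi_m(\cdot)Q_N$. For $\beta>0$ the trace
$\Tr(e^{-\beta H_N})=\sum_{a,c\in\N_F}(a^2c)^{-\beta}$ is finite, so
$$
\omega_N=\Tr\big(Q_N\pi_m(\cdot)Q_N\,e^{-\beta H_N}\big)\big/\Tr(e^{-\beta H_N})
$$
is a $\sigma$-invariant state on $A$. By the claim, for fixed
$f_1,f_2\in\hh$ and all sufficiently divisible $N$ the space $L_N$ is
invariant under $\pi_m(f_1)$ and $\pi_m(f_2)$, and then the Gibbs state
$\omega_N$ satisfies \eqref{ekms} for this pair. Therefore any weak$^*$
limit point $\varphi$ of the sequence $(\omega_{k!})_{k\ge2}$ lies in
$K_\beta$.

Finally, $\pi_m(d)\delta_{a,c,x}=d(am)\delta_{a,c,x}$ for diagonal $d$. So
$\varphi(d)=0$ whenever $d$ vanishes on the closed $\SL(\rr)$-invariant set
of matrices with zero second column, and $\mu_\varphi$ is concentrated on
this set.
\end{proof}

\bigskip

\end{document}
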